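\documentclass{article}

\title{Simple zeros of $P$-adic $L$-series: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

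\begin{document}

\maketitle

\begin{abstract}
Krell Calvo has shown, by means of a $P$-adic class formula for $t$-modules, that the twisted $P$-adic Carlitz zeta values at positive multiples of $q-1$ have a simple zero at $z=1$, with analogous results for Pellarin $L$-series and for almost all Dirichlet-Goss $L$-series. We give a short proof that uses only Lagrange interpolation and one Pad\'e approximation. It applies to every Dirichlet character, which settles a question left open in that work.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite field $\Fq$ of characteristic $p$, put $A=\Fq[\theta]$ and $K=\Fq(\theta)$, and write $A_{+,d}$ for the monic polynomials of degree $d$. For $n\geq 1$, the sum of $a^{-n}$ over all monic $a$ is the zeta value studied by Carlitz \cite{Car}. It has a companion at each monic irreducible polynomial $P$, namely the $P$-adic value at $z=1$ of
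$$\zeta_P(n,z):=\sum_{d\geq 0}\sum_{\substack{a\in A_{+,d}\\ P\nmid a}}\frac{z^d}{a^n}.$$
This value is zero when $q-1\mid n$, and by a theorem of Yu \cite{Yu} it is transcendental otherwise. The multiplicity of the zero was found recently by Krell Calvo \cite{KC}. Our purpose is to give a simpler proof of that result and of its extensions to $L$-series.

\begin{theoremA}[Corollary \ref{cor:carlitz}]\label{th:A}
For every $P$ and every positive multiple $n$ of $q-1$,
$$\ord_{z=1}\zeta_P(n,z)=1.$$
\end{theoremA}

The proof in \cite{KC} goes through Anderson $t$-modules. The reduced class formula of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} is first deformed with the variable $z$, and then made $P$-adic by means of the extended logarithm of Lucas \cite{Luc}. A study of the hyperderivatives of this logarithm shows that the order of vanishing is the same for all $P$. The prime $P=\theta$ is then treated separately, by the $\theta$-adic Riemann hypothesis \cite{DP} or by computing a leading term.

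The same route is followed in \cite{KC} for the series
$$L_P(n,\chi,z):=\sum_{d\geq 0}\sum_{\substack{a\in A_{+,d}\\ P\nmid a}}\frac{\chi(a)}{a^n}z^d,\qquad \chi(a)=a(\eta_1)\cdots a(\eta_s).$$
When the $\eta_i$ are independent variables, these are the $P$-adic versions of Pellarin's $L$-series \cite{Pel12}. When they lie in $\overline{\Fq}$, the map $\chi$ is a Dirichlet character of type $s$, and we get the $P$-adic Dirichlet-Goss $L$-series. Our argument treats both cases at once.

\begin{theoremA}[Corollaries \ref{cor:pellarin} and \ref{cor:dirichlet}]\label{th:B}
Let $n\geq 1$, and let $\eta_1,\ldots,\eta_s$ be independent variables or arbitrary elements of $\overline{\Fq}$. For every $P$,
$$\ord_{z=1}L_P(n,\chi,z)=\begin{cases}1&\text{if } n\equiv s\pmod{q-1},\\ 0&\text{otherwise.}\end{cases}$$
\end{theoremA}

In \cite{KC} this is proved for independent variables. For Dirichlet characters, the zero is shown there to be simple when $s<q-1$ or when $(\eta_1,\ldots,\eta_s)$ avoids a hypersurface, and the general case is posed as a question. Theorem \ref{th:B} answers it. For Dirichlet characters and $n=1$, the result is due to Angl\`es and Tavares Ribeiro \cite[Section 4.2]{ATR}, following a non-vanishing theorem of Angl\`es and Taelman \cite{AnTa} that relied on Bosser's $P$-adic Baker--Brumer theorem.

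Let us describe the proof, which occupies Sections \ref{sec:notation} to \ref{sec:order} and quotes no outside result. Once the Euler factor at $P$ is restored, the coefficient of $z^d$ is an explicit product $w_d$ times the value of a fixed rational function at a Frobenius power of $\theta$. We call a series of this shape \textit{admissible}. The main step is that a $P$-adic zero at $z=1$ forces the partial sums to telescope, so that the series stays admissible after division by $1-z$. A double zero would let us divide twice. The resulting coefficients would be congruent to $d+1$ modulo $1/\theta$, so their degrees would oscillate. But the degrees of the coefficients of an admissible series are eventually monotone. Neither $t$-modules nor a change of prime are involved.

Two of the ingredients are borrowed. The shape of the coefficients was found by Anderson and Thakur \cite{AT} for $s=0$, and in general by Demeslay (see the account in \cite{PP}) and by Pellarin and Perkins \cite{PP}. Our derivation is a variant of the ``universal relations'' argument of \cite{PP}, combined with the reduction to $n=1$ used in \cite{APT}. The telescoping step is the linear case of Mahler's method \cite{Mah}, whose use for Carlitz periods and logarithms goes back to Denis \cite{Den}; see also the survey \cite{Pel10}.

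Finally, \cite{KC} shows for Anderson modules of rank one that the $P$-adic $L$-value vanishes exactly when the exponential is not injective, and that the order is independent of $P$. These are cases of conjectures of Lucas \cite{Luc} and of Caruso and Gazda \cite{CG}; see \cite[Section 4.3]{CGL} for a lower bound on the order in a more general setting. In Section \ref{sec:rankone} we deduce both statements, together with the exact order.

\begin{theoremA}[Theorem \ref{th:rankone}]\label{th:C}
Let $E/A$ be an $A$-finite Anderson module of rank one. For every $P$, its twisted $P$-adic $L$-series has order $0$ at $z=1$ if $\exp_E$ is injective over $K_\infty=\Fq((1/\theta))$, and order $1$ if it is not.
\end{theoremA}

All the theorems of \cite{KC} on orders of vanishing are thus recovered. We do not reprove its $P$-adic reduced class formula, which our argument bypasses, nor its expression for the derivative of $\zeta_P(n,z)$ as a logarithm.

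\section{Background and notation}\label{sec:notation}

The following data are fixed until the end of Section \ref{sec:order}:
\begin{itemize}
\item $k$ is an algebraically closed field containing $\Fq$, and $F:=k(\theta)$ is the field of rational functions over $k$;
\item $P\in A$ is monic irreducible of degree $\delta$, and $\xi\in k$ is a root of $P$;
\item $v$ is the order of vanishing at $\theta=\xi$, a valuation on $F$ that extends the $P$-adic valuation of $K$;
\item $\T$ is the ring of power series in $z$ over $k((\theta-\xi))$ whose coefficients tend to $0$;
\item $n\geq 1$ and $s\geq 0$ are integers, $\eta_1,\ldots,\eta_s\in k$, and $\chi(a):=a(\eta_1)\cdots a(\eta_s)$ for all $a\in A$;
\item $\gamma\in k^*$ (only Section \ref{sec:rankone} needs a value other than $\gamma=1$).
\end{itemize}
We define $L_P(n,\chi,z)\in F[[z]]$ as in the introduction, and we set
$$S(z):=\sum_{d\geq 0}\sum_{a\in A_{+,d}}\frac{\chi(a)}{a^n}(\gamma z)^d,\qquad \rho:=\frac{\gamma^\delta\chi(P)}{P^n}.$$
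Note that $\rho\neq 1$. Since $\chi$ is multiplicative,
\begin{equation}\label{eq:euler}
L_P(n,\chi,\gamma z)=(1-\rho z^\delta)S(z).
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:trivial}
The series $L_P(n,\chi,z)$ lies in $\T$. If $n\equiv s\pmod{q-1}$, then it vanishes at $z=1$.
\end{lemma}

\begin{proof}
The sum of $\chi$ over a finite affine $\Fq$-subspace of $A$ of dimension $>s$ is zero. Indeed, $\chi$ is a polynomial of degree $\leq s$ in the coordinates, so each of its monomials omits a coordinate.

Take $j\geq 1$ and $d>s+j\delta$, and let $V$ be either $A_{+,d}$ or $\{a\in A:\deg a<d\}$. Each residue class modulo $P^j$ meets $V$ in an affine space of dimension $d-j\delta>s$. On a class prime to $P$, the function $a^{-n}$ is constant modulo $P^j$. Hence
$$v\Big(\sum_{a\in V,\ P\nmid a}\frac{\chi(a)}{a^n}\Big)\geq j.$$
The first choice of $V$ gives the first assertion. If $n\equiv s\pmod{q-1}$, then $\chi(a)/a^n$ is unchanged when $a$ is multiplied by an element of $\Fq^*$. For the second choice of $V$, the sum is then $q-1=-1$ times the sum of the first $d$ coefficients of $L_P(n,\chi,z)$. This gives the second assertion.
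\end{proof}

For nonzero $f\in\T$, we write $\ord_{z=\gamma}f$ for the largest $j$ such that $(z-\gamma)^j$ divides $f$ in $\T$. It is positive if and only if $f(\gamma)=0$.

\section{The twisted power sums}\label{sec:sums}

For $j\geq 0$, put
$$[j]:=\theta^{q^j}-\theta,\qquad \ell_j:=(-1)^j[1]\cdots[j],\qquad b_j(t):=\prod_{i=0}^{j-1}(t-\theta^{q^i}).$$
The Carlitz polynomials $\cE_j\in K[Y]$ are defined by $\cE_0=Y$ and
\begin{equation}\label{eq:carlitz}
\cE_j^q=\cE_j+[j+1]\,\cE_{j+1}.
\end{equation}
By induction, $\cE_j$ has degree $q^j$, vanishes at $0$, and has constant derivative $1/\ell_j$. We recall two classical properties.

\begin{lemma}\label{lem:interp}
Let $d\geq 0$.
\begin{enumerate}
\item For $a\in A_{+,d}$ we have $a(t)=\sum_{j=0}^d\cE_j(a)b_j(t)$, and $\cE_d(a)=1$.
\item If $G\in K[Y]$ has degree $<q^d$, then $\ell_d\sum_{a\in A_{+,d}}G(a)/a=G(0)$.
\end{enumerate}
\end{lemma}

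\begin{proof}
Write $a(t)=\sum_jc_jb_j(t)$ with $c_j\in A$, so that $c_0=a$ and $c_d=1$. Raising the coefficients of the powers of $t$ to the $q$-th power gives $(t-\theta)a(t)=\sum_jc_j^qb_{j+1}(t)$. Since $(t-\theta)b_j=b_{j+1}+[j]b_j$, we get $c_j^q=c_j+[j+1]c_{j+1}$. Thus $c_j=\cE_j(a)$.

In particular, the roots of $\cE_d-1$ are the $q^d$ elements of $A_{+,d}$. The second assertion follows by setting $Y=0$ in Lagrange's formula
\[\frac{G(Y)}{\cE_d(Y)-1}=\ell_d\sum_{a\in A_{+,d}}\frac{G(a)}{Y-a}.\qedhere\]
\end{proof}

\begin{lemma}[cf.\ \cite{PP}]\label{lem:sums}
For each $r\geq 0$ there is $H\in A[t_1,\ldots,t_r][X]$ such that, for all $d\geq r$,
$$\sum_{a\in A_{+,d}}\frac{a(t_1)\cdots a(t_r)}{a}=\frac{b_{d-r}(t_1)\cdots b_{d-r}(t_r)}{\ell_d}\,H\big(\theta^{q^{d-r}}\big).$$
\end{lemma}

\begin{proof}
For a tuple $I=(i_1,\ldots,i_r)$ of nonnegative integers and $d\geq\max(r,i_1,\ldots,i_r)$, set
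$$\mu_d(I):=\ell_d\sum_{a\in A_{+,d}}\frac{\cE_{d-i_1}(a)\cdots\cE_{d-i_r}(a)}{a}.$$
We claim that $\mu_d(I)$ is a polynomial in $[d],\ldots,[d-r+1]$ with coefficients in $\Fq$ independent of $d$, and that it is zero if some entry of $I$ exceeds $r$.

We use induction on $r$. For $r=0$, Lemma \ref{lem:interp} gives $\mu_d(I)=1$. For $r\geq 1$ there are three cases.
\begin{itemize}
\item Some entry is $0$. It can be deleted, because $\cE_d(a)=1$.
\item Some value $i\geq 1$ occurs at least $q$ times. By \eqref{eq:carlitz},
$$\mu_d(I)=\mu_d(I')+[d-i+1]\,\mu_d(I''),$$
where $I'$ and $I''$ arise by replacing $q$ copies of $i$ with a single $i$ and a single $i-1$ respectively.
\item Otherwise $\cE_{d-i_1}\cdots\cE_{d-i_r}$ has degree at most $(q-1)(1+\cdots+q^{d-1})<q^d$ and vanishes at $0$. Then $\mu_d(I)=0$ by Lemma \ref{lem:interp}.
\end{itemize}
In the first two cases the length drops by at least one and the largest entry by at most one. The claim follows.

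Expanding each $a(t_j)$ by Lemma \ref{lem:interp}, we see that the sum in the statement equals
$$\frac{1}{\ell_d}\sum_{I\in\{0,\ldots,r\}^r}\mu_d(I)\,b_{d-i_1}(t_1)\cdots b_{d-i_r}(t_r).$$
With $X=\theta^{q^{d-r}}$ we have $[d-i]=X^{q^{r-i}}-\theta$ and $b_{d-i}(t)=b_{d-r}(t)\prod_{j=0}^{r-i-1}(t-X^{q^j})$ for $0\leq i\leq r$. This gives $H$.
\end{proof}

We return to $S(z)$. Choose $e\geq 1$ with $q^e\geq n$, and set $r:=s+q^e-n$ and
$$\lambda(X):=\gamma\,\frac{(\eta_1-X)\cdots(\eta_s-X)\,(\theta-X)^{q^e-n}}{\theta^{q^e}-X^{q^{r+1}}}\in F(X).$$
For $d\geq r$, define integers $N_d$ and elements $x_d,w_d\in F^*$ by
$$N_d:=q^{d-r+e},\qquad x_d:=\theta^{N_d},\qquad w_d:=\lambda(x_r)\lambda(x_{r+1})\cdots\lambda(x_{d-1}).$$
Let $\cR\subset F(X)$ be the ring of rational functions of $X$ with no pole at any root of $P$. It contains $\lambda$.

\begin{defin}
A series $\sum_d u_dz^d\in F[[z]]$ is \textit{admissible} if there is $h\in\cR$ such that $u_d=w_d\,h(x_d)$ for all large $d$.
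\end{defin}

\begin{prop}\label{prop:admissible}
The series $S(z)$ is admissible.
\end{prop}

\begin{proof}
Apply to Lemma \ref{lem:sums} the morphism of $\Fq$-algebras $K[t_1,\ldots,t_r]\to F$ given by
$$\theta\mapsto\theta^{q^e},\qquad (t_1,\ldots,t_r)\mapsto(\eta_1,\ldots,\eta_s,\theta,\ldots,\theta),$$
and multiply by $\gamma^d$. Since $\chi(a)a^{q^e-n}/a^{q^e}=\chi(a)/a^n$, the left side becomes the coefficient of $z^d$ in $S(z)$. On the right, the last factor becomes the value at $x_d$ of a fixed element of $F[X]$. The remaining factor is multiplied by $\lambda(x_d)$ when $d$ is replaced by $d+1$, so it is a constant multiple of $w_d$.
\end{proof}

\section{A $P$-adic telescoping criterion}\label{sec:telescoping}

Consider the $F$-linear operator $(Tf)(X):=\lambda(X)f(X^q)$ on $F(X)$. It preserves $\cR$, because Frobenius permutes the roots of $P$. We will use four properties.

First, for any $f\in F(X)$ and all large $d$,
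\begin{equation}\label{eq:shift}
w_{d+1}\,f(x_{d+1})=w_d\,(Tf)(x_d).
\end{equation}
Second, viewing a nonzero $f$ as a rational function of $\theta$ over $k(X)$,
\begin{equation}\label{eq:degree}
\deg_\theta Tf=\deg_\theta f-n.
\end{equation}
Third, the product of the values of $\lambda$ at the roots of $P$ is $\gamma^\delta\chi(P)P^{q^e-n}/P^{q^e}=\rho$. Hence
\begin{equation}\label{eq:norm}
(T^\delta f)(X)=\Lambda(X)f(X^{q^\delta}),\qquad\text{with }\Lambda\in\cR\text{ and }\Lambda(\xi)=\rho.
\end{equation}
Finally, $x_d-\xi^{N_d}=(\theta-\xi)^{N_d}$, and $\xi^{N_d}$ is a root of $P$. So for $f\in\cR$ the values $f(x_d)$ are $v$-adically bounded as $d\to\infty$. Taking $f=\lambda$ gives $v(w_d)\geq -O(d)$. Let $\cD$ be the set of $d\geq r$ with $d\equiv r-e\pmod\delta$, so that $\xi^{N_d}=\xi$ for $d\in\cD$. Then, for a fixed $f\in(X-\xi)^j\cR$,
\begin{equation}\label{eq:small}
v\big(w_d\,f(x_d)\big)\geq jN_d-O(d)\qquad(d\in\cD,\ d\to\infty).
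\end{equation}

\begin{prop}\label{prop:telescoping}
Let $U(z)$ be an admissible series such that $(1-\rho z^\delta)U(z)$ lies in $\T$ and vanishes at $z=1$. Then $U(z)/(1-z)$ is admissible.
\end{prop}

\begin{proof}
Write $U=\sum u_dz^d$, with $h\in\cR$ and $u_d=w_dh(x_d)$ for large $d$. Put
$$U_d:=u_0+\cdots+u_{d-1},\qquad g:=(1+T+\cdots+T^{\delta-1})h.$$
The hypothesis says that $U_{d+\delta}-\rho U_d$ tends to $0$ for $v$. By \eqref{eq:shift}, for large $d$,
\begin{equation}\label{eq:block}
U_{d+\delta}-U_d=w_d\,g(x_d).
\end{equation}

For $u\in F$, let $\hgt(u)$ be the larger of the degrees of its numerator and denominator. Both $\hgt(u+u')$ and $\hgt(uu')$ are at most $\hgt(u)+\hgt(u')$. The elements $\lambda(x_d)$ and $h(x_d)$ have height $O(N_d)$. Since $N_d$ grows geometrically, the same bound holds in turn for $w_d$, $u_d$ and $U_d$. Fix an integer $M\geq 1$ with
\begin{equation}\label{eq:height}
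\hgt(U_d)+\hgt(w_d)\leq(M-1)N_d\qquad\text{for all }d\geq r.
\end{equation}

$\bullet$ \emph{The sums telescope approximately.} We have $X^{q^\delta}-\xi=(X-\xi)^{q^\delta}$. By \eqref{eq:norm}, the operator $T^\delta$ therefore acts on $\cR/(X-\xi)^{2M}\cR$, and in the basis of powers of $X-\xi$ it is triangular with diagonal $\rho,0,\ldots,0$. As $\rho\neq 1$, there is $f\in F[X]$ with
$$f-T^\delta f\equiv g\pmod{(X-\xi)^{2M}}.$$
Set $\varepsilon_d:=U_d+w_df(x_d)$. By \eqref{eq:shift} and \eqref{eq:block},
\begin{align*}
\varepsilon_{d+\delta}-\varepsilon_d&=w_d\,(g+T^\delta f-f)(x_d),\\
\varepsilon_{d+\delta}-\rho\,\varepsilon_d&=(U_{d+\delta}-\rho U_d)+w_d\,(T^\delta f-\rho f)(x_d).
\end{align*}
The function $T^\delta f-\rho f$ vanishes at $\xi$, so by \eqref{eq:small} both right sides tend to $0$ along $\cD$. Subtracting, we find that $\varepsilon_d\to 0$ along $\cD$. We may thus sum the first identity over $d,d+\delta,d+2\delta,\ldots$, and \eqref{eq:small} gives
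\begin{equation}\label{eq:approx}
v(\varepsilon_d)\geq 2MN_d-O(d)\qquad(d\in\cD).
\end{equation}

$\bullet$ \emph{They telescope exactly along $\cD$.} Choose $B,C\in F[X]$ of degree at most $M$, not both zero, with
$$Bf\equiv C\pmod{(X-\xi)^{2M}}.$$
This is possible, since there are $2M$ linear conditions on $2M+2$ unknowns. Clearing denominators, we may assume $B,C\in k[\theta][X]$. Because $M<2M$, we have $B\neq 0$, and $R:=C/B$ has no pole at $\xi$. Consider
$$\Delta_d:=B(x_d)U_d+C(x_d)w_d=B(x_d)\varepsilon_d+w_d\,(C-Bf)(x_d).$$
Multiplying $\Delta_d$ by the denominators of $U_d$ and $w_d$ gives an element of $k[\theta]$. Its degree is at most $(2M-1)N_d+O(1)$, by the first expression and \eqref{eq:height}. For $d\in\cD$ it vanishes at $\xi$ to order at least $2MN_d-O(d)$, by the second expression, \eqref{eq:small} and \eqref{eq:approx}. So it is zero for large $d\in\cD$, that is,
\begin{equation}\label{eq:exact}
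U_d+w_dR(x_d)=0.
\end{equation}

$\bullet$ \emph{They telescope for all large $d$.} By \eqref{eq:shift}, \eqref{eq:block} and \eqref{eq:exact}, the rational functions $R-T^\delta R$ and $g$ agree at infinitely many points, so they are equal. Equivalently,
$$(1+T+\cdots+T^{\delta-1})(R-TR-h)=0.$$
By \eqref{eq:degree}, the operator $1+T+\cdots+T^{\delta-1}$ preserves $\deg_\theta$, so it is injective. Hence $R=h+TR$.

This equation shows that $R$ is regular at a root $\zeta$ of $P$ whenever it is regular at $\zeta^q$. Starting from $\xi$, we get $R\in\cR$. Together with \eqref{eq:shift}, it also shows that $U_d+w_dR(x_d)$ is eventually constant, so \eqref{eq:exact} holds for all large $d$. The coefficient of $z^d$ in $U(z)/(1-z)$ is then $U_{d+1}=-w_d\,(TR)(x_d)$, as required.
\end{proof}

\section{Order of vanishing of $L_P(n,\chi,z)$}\label{sec:order}

We now work at the infinite place. For two sequences in $F$, the symbol $\sim$ means that their quotient tends to $1$ in $k((1/\theta))$.

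\begin{lemma}\label{lem:infinity}
Let $\sum u_dz^d$ be an admissible series which is not a polynomial. Then $u_d\neq 0$ for large $d$, and there is an integer $m\equiv s-n\pmod{q-1}$ such that
$$u_{d+1}/u_d\sim\gamma\,(-x_d)^m.$$
In particular, the sequence $\deg u_d$ is eventually monotone.
\end{lemma}

\begin{proof}
We have $u_d=w_dh(x_d)$ for large $d$, with $h\neq 0$. If $cX^j$ is the leading term of $h$ at $X=\infty$, then $h(x_d)\sim cx_d^j$. Likewise $\lambda(x_d)\sim\gamma(-x_d)^{r-q^{r+1}}$. Since $u_{d+1}/u_d=\lambda(x_d)h(x_d^q)/h(x_d)$ and $(-1)^{q-1}=1$ in $k$, we can take $m=r-q^{r+1}+(q-1)j$. Finally, $\deg u_{d+1}-\deg u_d=mN_d$ for large $d$, and the sign of $mN_d$ does not depend on $d$.
\end{proof}

\begin{theorem}\label{th:main}
For every $\gamma\in k^*$,
$$\ord_{z=\gamma}L_P(n,\chi,z)=\begin{cases}1&\text{if }\gamma=1\text{ and }n\equiv s\pmod{q-1},\\ 0&\text{otherwise.}\end{cases}$$
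\end{theorem}

\begin{proof}
By \eqref{eq:euler}, this order is that of $(1-\rho z^\delta)S(z)$ at $z=1$. If it is at least $j$, then $S(z)/(1-z)^j$ is admissible, by Proposition \ref{prop:admissible} and $j$ applications of Proposition \ref{prop:telescoping}. Moreover, the coefficients of $S(z)$ lie in $k[[1/\theta]]$, and
$$S(z)\equiv 1\pmod{1/\theta}.$$

Suppose that the order is at least $1$. All the coefficients of $S(z)/(1-z)$ are congruent to $1$ modulo $1/\theta$, so in Lemma \ref{lem:infinity} we must have $m=0$ and $\gamma=1$. In particular $n\equiv s\pmod{q-1}$. Conversely, under these two conditions the order is at least $1$, by Lemma \ref{lem:trivial}.

Suppose that the order is at least $2$. The coefficient $u_d$ of $z^d$ in $S(z)/(1-z)^2$ is congruent to $d+1$ modulo $1/\theta$. Thus $\deg u_d<0$ when $p\mid d+1$, and $\deg u_d=0$ otherwise. This contradicts Lemma \ref{lem:infinity}.
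\end{proof}

\section{$P$-adic Carlitz, Pellarin and Dirichlet-Goss $L$-series}

Theorems \ref{th:A} and \ref{th:B} are special cases of Theorem \ref{th:main} with $\gamma=1$, since an order of vanishing does not change when the complete field of coefficients is enlarged.

\begin{cor}\label{cor:carlitz}
The order of $\zeta_P(n,z)$ at $z=1$ is $1$ if $q-1\mid n$, and $0$ otherwise.
\end{cor}

\begin{proof}
Take $k=\overline{\Fq}$ and $s=0$.
\end{proof}

\begin{cor}\label{cor:pellarin}
Let $t_1,\ldots,t_s$ be independent variables and $\chi(a)=a(t_1)\cdots a(t_s)$. Over the completion of $K(t_1,\ldots,t_s)$ for the $P$-adic Gauss valuation, the order of $L_P(n,\chi,z)$ at $z=1$ is $1$ if $n\equiv s\pmod{q-1}$, and $0$ otherwise.
\end{cor}

\begin{proof}
Take for $k$ an algebraic closure of $\Fq(t_1,\ldots,t_s)$, and $\eta_i=t_i$. As $P$ stays irreducible over $\Fq(t_1,\ldots,t_s)$, the restriction of $v$ is the Gauss valuation.
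\end{proof}

\begin{cor}\label{cor:dirichlet}
Let $\chi$ be any Dirichlet character of type $s$, and let $K_P$ be the $P$-adic completion of $K$. In each field factor of $K_P\otimes_{\Fq}\Fq(\eta_1,\ldots,\eta_s)$, the order of $L_P(n,\chi,z)$ at $z=1$ is $1$ if $n\equiv s\pmod{q-1}$, and $0$ otherwise.
\end{cor}

\begin{proof}
Take $k=\overline{\Fq}$. The factors are the completions of $\Fq(\eta_1,\ldots,\eta_s)(\theta)$ at the places above $P$, and each of these places is induced by $v$ for a suitable root $\xi$ of $P$.
\end{proof}

\section{Anderson modules of rank one}\label{sec:rankone}

This section is a complement, and nothing above depends on it. Let $\tau$ be the $q$-th power map and $\LL$ the perfection of $K$. An Anderson module $E/A$ of dimension $n$ is given by $E_\theta=\sum_iE_i\tau^i\in\Mat_{n\times n}(A)\{\tau\}$ with $E_0-\theta$ nilpotent. Its exponential $\exp_E=1+\sum_{i\geq 1}Q_i\tau^i$ is the entire series over $K$ determined by $\exp_EE_0=E_\theta\exp_E$. Its dual $t$-motive is $\cN_E=\Mat_{1\times n}(\LL\{\sigma\})$, where $\sigma c=c^{1/q}\sigma$ and $t$ acts as right multiplication by $\sum_i\sigma^iE_i^{\top}$. We say that $E$ is \textit{$A$-finite of rank one} if $\cN_E$ is free of rank one over $\LL[t]$.

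For a monic irreducible $Q\in A$, let $g_{E,Q}(z)\in A[z]$ be the characteristic polynomial, in the variable $\theta$, of the $\Fq[z]$-linear operator $\sum_iE_iz^i\tau^i$ on $(A/QA)^n[z]$. The twisted $P$-adic $L$-series of $E$ is
$$L_P(\widetilde E/\widetilde A):=\prod_{Q\neq P}\frac{g_{E,Q}(0)}{g_{E,Q}(z)}\in K[[z]].$$
For nonzero $\alpha\in A$, let $E^\alpha$ be the module given by
$$E^\alpha_\theta(y_1,\ldots,y_n)=(\theta y_1+y_2,\ \ldots,\ \theta y_{n-1}+y_n,\ \theta y_n+\alpha y_1^q).$$
Thus $E^1$ is the $n$-th tensor power of the Carlitz module. We quote three facts.
\begin{enumerate}
\item[(a)] The coefficients of $L_P(\widetilde E/\widetilde A)$ tend to $0$ $P$-adically, so its order at $z=1$ is defined \cite[Section 4]{Luc}.
\item[(b)] If $\cN_E\simeq\cN_{E'}$ as $\LL[t,\sigma]$-modules, then $\Phi E_\theta=E'_\theta\Phi$ for some $\Phi\in\GL_n(\LL\{\tau\})$ (Anderson; see \cite[Theorem 4.4.1]{BP}).
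\item[(c)] Over a completed algebraic closure of $K_\infty$, the kernel of $\exp_{E^1}$ is nonzero and is contained in $(-\theta)^{n/(q-1)}K_\infty^n$ \cite[Section 2.5]{AT}.
\end{enumerate}

\begin{theorem}\label{th:rankone}
Let $E/A$ be $A$-finite of rank one. Then $\ord_{z=1}L_P(\widetilde E/\widetilde A)$ is $0$ if $\exp_E$ is injective on $K_\infty^n$, and $1$ otherwise.
\end{theorem}

\begin{proof}
$\bullet$ \emph{Normal form.} Write $\cN_E=\LL[t]\nu$. The quotient $\cN_E/\sigma\cN_E$ has dimension $n$ and $t-\theta$ is nilpotent on it, so $\sigma\nu=c(t-\theta)^n\nu$ with $c\in\LL^*$. Rescaling $\nu$ multiplies $c$ by an arbitrary $(q-1)$-th power. Frobenius acts trivially on $\LL^*/(\LL^*)^{q-1}$, so each class contains an element of $K$, and hence of $A$. We may therefore assume that $c=\alpha^{-1/q}$ with $\alpha\in A\setminus\{0\}$. The last standard basis vector of $\cN_{E^\alpha}$ is an $\LL[t]$-basis and satisfies the same relation. By (b), there is $\Phi\in\GL_n(\LL\{\tau\})$ with $\Phi E_\theta=E^\alpha_\theta\Phi$. Write
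$$\alpha=\gamma(\eta_1-\theta)\cdots(\eta_s-\theta),\qquad\gamma\in\Fq^*,\quad\eta_i\in k:=\overline{\Fq}.$$

$\bullet$ \emph{The $L$-series.} Split $(A/QA)\otimes k$ according to the roots $\zeta$ of $Q$. The operator defining $g_{E^\alpha,Q}$ becomes a diagonal matrix, with each $\zeta$ repeated $n$ times, plus a weighted cyclic permutation whose weights have product $\prod_\zeta z\alpha(\zeta)$. This gives Demeslay's formula \cite[Section 4.2]{Dem}
$$g_{E^\alpha,Q}(z)=Q^n-\chi(Q)(\gamma z)^{\deg Q}.$$
So the twisted $P$-adic $L$-series of $E^\alpha$ is $L_P(n,\chi,\gamma z)$.

For all but finitely many $Q$, the coefficients of $\Phi^{\pm1}$ are integral at $Q$ and reduce to elements of the perfect field $A/QA$. Replacing $\tau$ by $z\tau$ in $\Phi$, we get $g_{E,Q}=g_{E^\alpha,Q}$ for these $Q$. For every $Q$, both polynomials are monic in $\theta$, and thus nonzero at $z=1$. The two $L$-series therefore have the same order at $z=1$. By Theorem \ref{th:main}, it is $1$ if $\gamma=1$ and $n\equiv s\pmod{q-1}$, and $0$ otherwise.

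$\bullet$ \emph{The exponential.} A zero $y$ of $\exp_E$ satisfies $y=-\sum_{i\geq 1}Q_i\tau^i(y)$. If its coordinates lie in $K_\infty^{1/q^j}$ with $j\geq 1$, they consequently lie in $K_\infty^{1/q^{j-1}}$, and by induction in $K_\infty$. The same holds for $E^\alpha$. The constant term of $\Phi$ lies in $\GL_n(\LL)$ and maps $\ker\exp_E$ onto $\ker\exp_{E^\alpha}$. So $\exp_E$ is injective on $K_\infty^n$ if and only if $\exp_{E^\alpha}$ is.

If $\beta^{q-1}=\alpha$, then $E^\alpha_\theta=\beta^{-1}E^1_\theta\beta$, so $\ker\exp_{E^\alpha}=\beta^{-1}\ker\exp_{E^1}$. By (c), this kernel meets $K_\infty^n$ nontrivially if and only if $(-\theta)^n/\alpha$ is a $(q-1)$-th power in $K_\infty$. That element is $\gamma^{-1}(-\theta)^{n-s}$ times a $1$-unit, so the condition is again that $\gamma=1$ and $n\equiv s\pmod{q-1}$.
\end{proof}

\end{document}
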